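# Kaluza-Klein MRV Correlators at All Multiplicities from AdS₅×S⁵ Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute tree-level $n$-point functions of half-BPS operators in IIB supergravity on $AdS_5\times S^5$, for every $n$ and arbitrary Kaluza-Klein weights. We work in the maximally R-symmetry violating configuration, where $n-2$ operators share one polarization and all positions are generic. Earlier results stop at five points for general weights and at six points for the lowest weight. The aligned operators source an exact solution of supergravity, a complexified D3-brane geometry with its worldvolume along the sphere. We solve the dilaton equation on this geometry to all orders and recover the supergraviton correlator from a Ward identity. The Mellin amplitude is an explicit sum, over the orderings of the aligned operators, of products of $n-3$ simple poles. We also obtain the correlator in position space.

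## 1 Introduction

Holographic correlators are the scattering amplitudes of AdS, and bootstrap methods have become the main tool for computing them. For IIB supergravity on $AdS_5\times S^5$, the tree-level four-point functions are known for all Kaluza-Klein (KK) levels [1,2]. Beyond four points, progress has come one multiplicity at a time. The correlator $\langle22222\rangle$ was found in [3], and Gonçalves, Meneghelli, Pereira, Vilas Boas and Zhou extended it to the family $\langle pp222\rangle$ [4]. The strongest results at present are the five-point functions of arbitrary weights [5] and the six-point function of the lowest KK mode [6]. There is related work on string corrections [7] and on supergluons [8]. To our knowledge, no unprotected supergraviton correlator at generic positions is known at six points with a higher KK mode, or at seven or more points.

The obstacle is that these computations start from an ansatz whose size grows rapidly with $n$. In flat space, the first results for all $n$ came from the MHV sector, in which all particles but two have the same helicity. Alday and Zhou found an analogous simplification for four-point functions in AdS [2]. They set two R-symmetry polarizations equal and called the configuration maximally R-symmetry violating (MRV). We study its $n$-point version, in which all polarizations but two are equal.

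We determine these correlators for all $n$ and all weights. The Mellin amplitude is given in (4.7) and the position space correlator in (4.10). No ansatz is needed, because of three observations.

1. The aligned operators preserve sixteen supercharges wherever they are inserted. These allow the other two supergravitons to be traded for dilatons.
2. The nonlinear solution sourced by the aligned operators is a D3-brane solution with the roles of $AdS_5$ and $S^5$ exchanged. It is controlled by a single harmonic function.
3. The dilaton equation on this background can be solved in closed form at every order.

Several of the underlying ideas have precedents. Generating MHV amplitudes from a classical solution goes back to [9]. Four-point functions, including some with multi-particle operators, have been extracted from a dilaton probing LLM geometries [10,11]. A symmetry of Mellin amplitudes under $AdS\leftrightarrow S$ was observed in [12,5].

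The MRV correlator is one R-symmetry component of the full correlator. At $n=5$ it is therefore contained in [4,5], and the new results are those with $n\geq6$. The correlators are labelled by an integer $L\geq0$, defined in (2.3). For $L\geq2$ we derive the result directly from the ten-dimensional field equations. For $L=0,1$ the Ward identity degenerates, and we also use the standard bootstrap assumptions of factorization and the flat-space limit.

Section 2 discusses the kinematics and the Ward identity. Section 3 constructs the background and the integrals we need. Section 4 computes the correlators and compares them with known results, and Section 5 lists open directions. Three appendices contain the technical steps.

## 2 Superconformal kinematics of MRV correlators

Let $\mathcal O_p(x;t)$, with $p\geq2$ and $t\cdot t=0$, be the single-particle half-BPS operators of $\mathcal N=4$ SYM. These are the operators orthogonal to all multi-trace operators [13]. We write $t_{il}=t_i\cdot t_l$ and normalize

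$$\langle\mathcal O_p(x_1;t_1)\mathcal O_p(x_2;t_2)\rangle=\frac1p\Big(\frac{t_{12}}{x_{12}^2}\Big)^p .\tag{2.1}$$

Every non-extremal three-point coefficient then equals $1/N$ at large $N$ [14]. Extremal correlators of three or more such operators vanish [13].

### 2.1 R-symmetry

Put $m=n-2$ and $\mathcal A=\{3,\dots,n\}$. For $a\in\mathcal A$ let $Z_a=\mathcal O_{k_a}(x_a;t_0)$, with a common polarization $t_0$. For $A\subseteq\mathcal A$ write $Z_A=\prod_{a\in A}Z_a$ and $K_A=\sum_{a\in A}k_a$. Our target is the leading connected part, of order $N^{-m}$, of

$$G=\langle\mathcal O_{p_1}(x_1;t_1)\,\mathcal O_{p_2}(x_2;t_2)\,Z_3\cdots Z_n\rangle .\tag{2.2}$$

This is the component of the full correlator in which $[0,K_{\mathcal A},0]$ is exchanged in the $(12)$ channel. It has a single R-symmetry structure,

$$\mathcal T=t_{12}^L\,t_{10}^{p_1-L}\,t_{20}^{p_2-L},\qquad L=\tfrac12(p_1+p_2-K_{\mathcal A}),\tag{2.3}$$

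and vanishes unless the three exponents are non-negative integers.

We use four-dimensional R-symmetry coordinates $y$ with $t_0$ at infinity, so that $t_{12}=y_{12}^2$ and $t_{10}=t_{20}=1$. Define

$$D=\tfrac14\Box_y,\qquad E_L=\frac{(y_{12}^2)^L}{L!\,(L+1)!},\qquad DE_L=E_{L-1},\tag{2.4}$$

with $E_L=0$ for $L<0$. The dynamical information is in the function $\mathcal G$ defined by

$$G=x_{12}^4\;\mathcal G(x_i)\,E_L .\tag{2.5}$$

### 2.2 Sixteen supercharges and a Ward identity

The operator $\mathcal O_p$ is the bottom component of a superfield $\mathbb O_p(x,y,\rho,\bar\rho)$ on analytic superspace [15]. As in Appendix A of [4], all four arguments are $2\times2$ matrices, with $y^2=\det y$ and hence $D=\det\partial_y$. The superconformal group contains the sixteen odd transformations

$$\begin{aligned}\delta\rho&=\epsilon+x\eta,&\delta y&=\bar\rho\,\eta,\\ \delta\bar\rho&=\bar\epsilon+\bar\eta x,&\delta y&=\bar\eta\,\rho,\end{aligned}\tag{2.6}$$

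under which the superfields transform without a weight factor. Each generator raises by $\frac12$ the R-charge under which $Z_a$ has charge $k_a$. That is the largest charge in its multiplet, so all sixteen generators annihilate $Z_a$ for any $x_a$.

The transformations (2.6) can set the odd coordinates of points 1 and 2 to zero. They leave invariant the $x_i$ and the combination

$$\hat y_{12}=y_{12}-\bar\rho_{12}\,x_{12}^{-1}\rho_{12}.$$

Therefore, at any $N$ and any coupling,

$$\langle\mathbb O_{p_1}\mathbb O_{p_2}Z_{\mathcal A}\rangle=G\,\big|_{y_{12}\to\hat y_{12}} .\tag{2.7}$$

Let $\mathcal L_p$ and $\bar{\mathcal L}_p$ be the $\rho^4$ and $\bar\rho^4$ components of $\mathbb O_p$. They are scalars of dimension $p+2$ in $[0,p-2,0]$, dual to the KK modes of the axio-dilaton [16].

At $\bar\rho_1=\rho_2=0$, the right side of (2.7) is the exponential of a bilinear in $\bar\rho_2$ and $\rho_1$ acting on $G$. The $4\times4$ matrix of this bilinear is $x_{12}^{-1}\otimes\partial_y$. The top component of the exponential is its determinant, $x_{12}^{-4}D^2$. Absorbing a sign into the definition of $\bar{\mathcal L}$, we get

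$$\langle\mathcal L_{p_1}\bar{\mathcal L}_{p_2}Z_{\mathcal A}\rangle=x_{12}^{-4}D^2G=\mathcal G\,E_{L-2}.\tag{2.8}$$

For $L\geq2$ the dilaton correlator thus determines $G$.

## 3 The background of the aligned operators

### 3.1 D3-branes along the sphere

Embed Euclidean $AdS_5$ as $W^2=-1$ in $\mathbb R^{5,1}$. Boundary points are null vectors $P_i$ with $x_{il}^2=-2P_i\cdot P_l$. The bulk-to-boundary propagators are powers of

$$u_i=-2W\cdot P_i=\frac{z^2+(x-x_i)^2}{z}.$$

On the unit sphere $\mu^2=1$, introduce complex coordinates by $\zeta=\mu_5+i\mu_6$ and $(\mu_1,\dots,\mu_4)=i\zeta y$. Then

$$d\Omega_5^2=-\frac{d\zeta^2}{\zeta^2}-\zeta^2dy^2,\qquad \sqrt2\,t_0\cdot\mu=\zeta,\qquad \sqrt2\,t_1\cdot\mu=\frac1\zeta+\zeta(y-y_1)^2\equiv\omega .\tag{3.1}$$

The $\partial/\partial y$ are globally defined complex Killing vectors. They generate the R-symmetry translations of Section 2.

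For any harmonic function $H(V)$ on six-dimensional flat space, IIB supergravity has the D3-brane solution [17]

$$ds^2=-H^{-1/2}dy^2+H^{1/2}dV^2 .\tag{3.2}$$

The axio-dilaton is constant, and the five-form is a constant times the self-dual completion of $d(H^{-1}d^4y)$. The field equations are holomorphic, so this remains a solution in any signature and for complex $H$.

Take $V=\zeta W$, so that $dV^2=-d\zeta^2+\zeta^2ds^2_{AdS}$. By (3.1), the choice $H=\zeta^{-4}$ gives $AdS_5\times S^5$. Moreover,

$$\zeta^2\partial_V^2=\nabla^2_{AdS}-\zeta^{-3}\partial_\zeta\,\zeta^5\partial_\zeta .\tag{3.3}$$

Hence $\zeta^{k-4}\phi(W)$ is harmonic exactly when $\nabla^2_{AdS}\phi=k(k-4)\phi$, which is the mass-shell condition of the supergraviton of level $k$. We may therefore take $H=\zeta^{-4}h$ with

$$h=1-\zeta^2\Phi,\qquad \Phi=\sum_{a\in\mathcal A}\varepsilon_a\Phi_a,\qquad \Phi_a=(k_a-1)\,\zeta^{k_a-2}\,u_a^{-k_a}.\tag{3.4}$$

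The metric becomes

$$ds^2=h^{1/2}\,ds^2_{AdS}+h^{-1/2}\big(d\Omega_5^2+\Phi\,d\zeta^2\big).\tag{3.5}$$

When all $k_a=2$, this lies in the consistent truncation of [18].

We treat (3.5) as a power series in the $\varepsilon_a$. Three properties identify it as the solution sourced by the $Z_a$.

*It is smooth on the real sphere.* For the metric this holds because $\Phi$ is a polynomial in $\zeta$. The four-form potential differs from its vacuum value by $\zeta^2\Phi h^{-1}\cdot\zeta^4d^4y$. This is smooth because $\zeta^4d^4y$ has only a simple pole at $\zeta=0$.

*At first order it is the supergraviton.* The term linear in $\varepsilon_a$ is an AdS scalar of dimension $k_a$ sourced at $x_a$, in the highest weight state of $[0,k_a,0]$. The supergraviton is the only mode in the spectrum [16] with these quantum numbers. The term is not pure gauge, since it gives nonzero three-point functions in Section 4.1.

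*At higher orders it has no further sources.* The coefficient of $\prod_{a\in A}\varepsilon_a$ with $|A|\geq2$ has R-charge $K_A$. It can therefore contain only modes of dimension $\Delta\geq K_A\geq4$. It is built from $\prod_{a\in A}u_a^{-k_a}$ and its gradient, so it decays at the boundary away from the $x_a$. At a distance $r$ from $x_a$ it is less singular than $r^{-k_a}$, whereas a source at $x_a$ would produce $r^{-\Delta}$.

### 3.2 The dilaton equation

On a background with only metric and five-form, the axio-dilaton fluctuation $\Psi$ is a minimally coupled massless scalar. For (3.2) its equation is $(\partial_V^2-H\Box_y)\Psi=0$. Using (3.1) and (3.3), this becomes

$$\big(\nabla^2+4\Phi D\big)\Psi=0,\qquad\nabla^2=\nabla^2_{AdS}+\nabla_S^2 .\tag{3.6}$$

This operator is exactly linear in the $\varepsilon_a$. The tree-level correlator (2.8) is the coefficient of $\prod_a\varepsilon_a$ in the boundary two-point function of $\Psi$.

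We insert $\mathcal L_{p_1}$ by starting from

$$\Psi_\emptyset=\Gamma(p_1+2)\,u_1^{-p_1-2}\,\frac{\omega^{p_1-2}}{(p_1-2)!}.\tag{3.7}$$

Let $\Psi_A$ be the coefficient of $\prod_{a\in A}\varepsilon_a$ in $\Psi$. Since $D$ commutes with $\nabla^2$ and with $\Phi$, we have

$$\Psi_A=D^{|A|}\chi_A,\qquad \tfrac14\nabla^2\chi_A=-\sum_{a\in A}\Phi_a\,\chi_{A\setminus a},\qquad\chi_\emptyset=\Psi_\emptyset .\tag{3.8}$$

Here $\nabla^2$ is inverted on each spherical harmonic of degree $\ell$ with the bulk-to-bulk propagator of dimension $\ell+4$. The auxiliary field $\chi$ has only cubic vertices without derivatives, so its Witten diagrams are chains of scalar exchanges.

### 3.3 A family of integrals and its Mellin representation

For $A\subseteq\mathcal A$, let $\mathbf j=(j_a)_{a\in A}$ be integers with

$$1\leq j_a\leq k_a-1,\qquad |\mathbf j|=\sum_a j_a\leq p_1 .$$

With $i,l$ running over $\{1\}\cup A$, define

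$$I_{\mathbf j}(u)=\int_0^\infty\frac{d\alpha_1}{\alpha_1}\alpha_1^{p_1+2}\prod_{a\in A}\frac{d\alpha_a}{\alpha_a}\frac{d\lambda_a}{\lambda_a}\,\alpha_a^{k_a}\lambda_a^{j_a}\;e^{-\sum_i\alpha_iu_i-\mathcal S},\tag{3.9}$$

$$\mathcal S=\sum_a\lambda_a\,\alpha_1\alpha_a\,x_{1a}^2+\sum_{a<b}\min(\lambda_a,\lambda_b)\,\alpha_a\alpha_b\,x_{ab}^2 .$$

This form is suggested by the worldline representation of a scalar line absorbing external quanta [19]. The integral is homogeneous in the $u_i$ of degree $-\Delta_{\mathbf j}$, where

$$\Delta_{\mathbf j}=p_1+2+K_A-2|\mathbf j| .$$

We need three further properties.

**A bound.** Dropping the second sum in $\mathcal S$ makes the integral elementary. This proves convergence and gives

$$0<I_{\mathbf j}\leq\frac{\Gamma(p_1+2-|\mathbf j|)}{u_1^{\,p_1+2-|\mathbf j|}}\prod_{a\in A}\frac{\Gamma(j_a)\,\Gamma(k_a-j_a)}{(x_{1a}^2)^{j_a}\,u_a^{\,k_a-j_a}} .\tag{3.10}$$

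Equality holds when all the $x_a$ coincide.

**A recursion.** The operator $\mathbb D=\sum_{i<l}x_{il}^2\,\partial_{u_i}\partial_{u_l}$ inserts $\sum_{i<l}\alpha_i\alpha_lx_{il}^2$ into (3.9). This insertion equals $\sum_a\partial_{\lambda_a}\mathcal S$, because a common shift of the $\lambda_a$ shifts every minimum by the same amount.

Now integrate by parts in each $\lambda_a$. There is a boundary term at $\lambda_a=0$ only when $j_a=1$, and in that term $\alpha_a$ drops out of $\mathcal S$. Hence

$$\mathbb D\,I_{\mathbf j}=\sum_{a:\,j_a>1}(j_a-1)\,I_{\mathbf j-\mathbf e_a}+\sum_{a:\,j_a=1}\Gamma(k_a)\,u_a^{-k_a}\,I_{\mathbf j\setminus a},\tag{3.11}$$

where $\mathbf e_a$ is a unit vector and $I_{\mathbf j\setminus a}$ is the integral for the set $A\setminus a$.

**The Mellin representation.** Mellin amplitudes [20] are defined by

$$G=\int[d\delta]\,\mathcal M\prod_{1\le i<l\le n}\Gamma(\delta_{il})\,(x_{il}^2)^{-\delta_{il}},\tag{3.12}$$

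where $\sum_{l\neq i}\delta_{il}$ equals the weight of operator $i$. For a set $S$ of points, write $\delta_S=\sum_{i<l\in S}\delta_{il}$. The constraints determine the $\delta_{2i}$ and leave the single condition $\delta_{\{1\}\cup\mathcal A}=p_1-L$. The measure is $d\delta/2\pi i$ for each remaining independent variable.

Take $A=\mathcal A$, $m\geq2$, $|\mathbf j|=p_1-L$ and $u_i=x_{2i}^2$. Split (3.9) into the sectors $\lambda_{a_1}>\dots>\lambda_{a_m}$. In each sector set $\lambda_{a_r}=\lambda/(\xi_r\cdots\xi_{m-1})$ with $0<\xi_r<1$. Then $\mathcal S=\lambda\sum_{i<l}v_{il}$, with one monomial $v_{il}$ for each pair in $\{1\}\cup\mathcal A$, and

$$\int_0^\infty\frac{d\lambda}\lambda\,\lambda^{|\mathbf j|}e^{-\lambda\sum v_{il}}=\int[d\delta]\prod_{i<l}\Gamma(\delta_{il})\,v_{il}^{-\delta_{il}} .$$

The $\alpha$ integrals produce $\Gamma(\delta_{12}+2)$ and the $\Gamma(\delta_{2a})$, with the corresponding powers of $x_{2i}^2$. Each $\xi_r$ appears with the power $\delta_{1a_1\dots a_r}-j_{a_1}-\dots-j_{a_r}$ and is integrated with $d\xi_r/\xi_r$. The Mellin amplitude of $x_{12}^4I_{\mathbf j}$ is therefore

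$$\delta_{12}(\delta_{12}+1)\sum_{(a_1,\dots,a_m)}\ \prod_{r=1}^{m-1}\frac1{\delta_{1a_1\dots a_r}-j_{a_1}-\dots-j_{a_r}},\tag{3.13}$$

summed over the orderings of $\mathcal A$.

Each term has its own contour, on which its denominators and all Gamma function arguments have positive real part. Such a contour exists. Take $\mathrm{Re}\,\delta_{ab}$ small and positive, $\mathrm{Re}\,\delta_{1a_1}=j_{a_1}+\frac12$, and $\mathrm{Re}\,\delta_{1a_r}=j_{a_r}$ for $1<r<m$.

## 4 Computing the $n$-point Mellin amplitudes

### 4.1 Strategy and solution

The computation has three steps. We solve (3.8), take the boundary limit, and apply the Ward identity.

*Step 1: The bulk solution.* For $\mathbf j$ as above, define

$$c_{\mathbf j}=\prod_{a\in A}\frac1{(j_a-1)!\,(k_a-j_a-1)!},\qquad Y_{\tau,\nu}=\frac{\zeta^\tau\omega^\nu}{\nu!},\tag{4.1}$$

$$\tau=\sum_{a\in A}(k_a-j_a-1),\qquad\nu=p_1-2-\sum_{a\in A}(j_a-1).$$

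We set $Y_{\tau,\nu}=0$ for $\nu<0$. We claim that for every integer $s\geq\max(0,|A|-2)$,

$$D^s\chi_A=\sum_{\mathbf j}c_{\mathbf j}\,I_{\mathbf j}(u)\,D^sY_{\tau,\nu}.\tag{4.2}$$

Since $Y_{\tau,\nu}$ has degree $2\nu$ in $y$, only terms with $\nu\geq s$ contribute. These satisfy $|\mathbf j|\leq p_1$, so all the integrals converge. For $A=\emptyset$ the claim reduces to (3.7).

To verify the equation of motion, we restrict the flat Laplacians of the two embedding spaces to $AdS_5$ and $S^5$:

$$\nabla^2_{AdS}I_{\mathbf j}=\Delta_{\mathbf j}(\Delta_{\mathbf j}-4)\,I_{\mathbf j}-4\,\mathbb DI_{\mathbf j},$$

$$\nabla_S^2Y_{\tau,\nu}=-(\tau+\nu)(\tau+\nu+4)\,Y_{\tau,\nu}+4\tau\,Y_{\tau-1,\nu-1}.$$

Because $\tau+\nu=\Delta_{\mathbf j}-4$, the first terms cancel in the sum. Thus

$$\tfrac14\nabla^2\big(I_{\mathbf j}Y_{\tau,\nu}\big)=\sum_{a\in A}(k_a-j_a-1)\,I_{\mathbf j}\,Y_{\tau-1,\nu-1}-(\mathbb DI_{\mathbf j})\,Y_{\tau,\nu}.\tag{4.3}$$

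Insert (3.11), apply $D^s$, and sum over $\mathbf j$ with weight $c_{\mathbf j}$. The shift $\mathbf j\to\mathbf j+\mathbf e_a$ lowers both $\tau$ and $\nu$ by one, and

$$j_a\,c_{\mathbf j+\mathbf e_a}=(k_a-j_a-1)\,c_{\mathbf j}.$$

So the first sum in (3.11) cancels the first term of (4.3).

In the second sum of (3.11) we have $j_a=1$. Removing $a$ from $A$ then leaves $\nu$ unchanged, lowers $\tau$ by $k_a-2$, and removes a factor $1/(k_a-2)!$ from $c_{\mathbf j}$. These factors combine with $\Gamma(k_a)u_a^{-k_a}$ to give $\Phi_a$. What remains is $-\sum_a\Phi_a$ times the right side of (4.2) for $A\setminus a$, as (3.8) requires.

Appendix A verifies the boundary conditions. This proves (4.2) by induction on $|A|$.

*Step 2: The boundary limit.* To insert $\bar{\mathcal L}_{p_2}$, we take the overlap with $(t_2\cdot\mu)^{p_2-2}$ on the sphere and extract the coefficient of $z^{p_2+2}$ at $x_2$.

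A term of (4.2) decays as $z^{\Delta_{\mathbf j}}$ and is a polynomial of degree $\Delta_{\mathbf j}-4$ in $\mu$. If $\Delta_{\mathbf j}>p_2+2$, it decays too fast to contribute. If $\Delta_{\mathbf j}<p_2+2$, the overlap vanishes. Only $\Delta_{\mathbf j}=p_2+2$ survives, which for $A=\mathcal A$ means

$$|\mathbf j|=p_1-L,\qquad\nu=L+m-2 .$$

For a homogeneous polynomial of degree $p_2-2$, the overlap equals its value at $\mu=t_2/\sqrt2$, up to a constant depending only on $p_2$. This sends $\zeta\to1$ and $\omega\to y_{12}^2$, so that $Y_{\tau,\nu}\to(\nu+1)!\,E_\nu$. The boundary value of $D^s\chi_{\mathcal A}$ is therefore

$$E_{L+m-2-s}\;(L+m-1)!\sum_{|\mathbf j|=p_1-L}c_{\mathbf j}\,I_{\mathbf j}\big|_{u_i=x_{2i}^2}.\tag{4.4}$$

*Step 3: The Ward identity and the normalization.* For $s=m$, (4.4) is the dilaton correlator. Comparing with (2.8), we find for $L\geq2$

$$\mathcal G=\mathcal N\,(L+m-1)!\sum_{|\mathbf j|=p_1-L}c_{\mathbf j}\,I_{\mathbf j}\big|_{u_i=x_{2i}^2},\qquad\mathcal N=N^{-m}.\tag{4.5}$$

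It remains to justify the value of $\mathcal N$. It is a product of one constant for each external leg, $\mathcal N=\mathsf a_{p_1}\mathsf b_{p_2}\prod_a\mathsf c_{k_a}$. For $m=0$ and $m=1$ the bound (3.10) is an equality. The two-point function (2.1) then gives $\mathsf a_p\mathsf b_p=1$. The three-point function gives $\mathsf a_p\mathsf b_q\mathsf c_k=1/N$ for every non-extremal triple with $L\geq2$.

For general $m$, pick any $\mathbf j$ in the sum and any ordering. Set $q_0=p_1$ and $q_r=q_{r-1}+k_{a_r}-2j_{a_r}$, so that $q_m=p_2$. Each triple $(q_{r-1},q_r,k_{a_r})$ is non-extremal, and its own value of $L$ is $q_{r-1}-j_{a_r}\geq L\geq2$. Multiplying the $m$ three-point relations gives $\mathcal N=N^{-m}$.

Section 4.4 extends (4.5) to $L=0,1$ for $m\geq2$. The Mellin amplitudes now follow from (2.5), (3.13) and (4.5).

### 4.2 Mellin amplitudes for $\langle pp2\cdots2\rangle$

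When all $k_a=2$, the only possibility is $j_a=1$. This forces $p_1=p_2=p$ and $L=p-m$. For every $p\geq m\geq2$ we obtain

$$\mathcal M=\frac{t_{12}^{p-m}(t_{10}t_{20})^m}{N^m}\,\frac{(p-1)!\;\delta_{12}(\delta_{12}+1)}{(p-m)!\,(p-m+1)!}\sum_{(a_1,\dots,a_m)}\ \prod_{r=1}^{m-1}\frac1{\delta_{1a_1\dots a_r}-r}.\tag{4.6}$$

For the six-point function $\langle pp2222\rangle$, for example, the sum is

$$\frac1{(\delta_{13}-1)(\delta_{13}+\delta_{14}+\delta_{34}-2)(\delta_{26}-1)}+\text{permutations of }(3,4,5,6).$$

### 4.3 Mellin amplitudes for general weights

For any $n=m+2\geq4$ and any weights, the MRV amplitude is

$$\boxed{\;\mathcal M=\frac{\mathcal T}{N^m}\,\frac{(L+m-1)!}{L!\,(L+1)!}\;\delta_{12}(\delta_{12}+1)\sum_{\substack{1\leq j_a\leq k_a-1\\ \sum_aj_a=p_1-L}}c_{\mathbf j}\sum_{(a_1,\dots,a_m)}\ \prod_{r=1}^{m-1}\frac1{\delta_{1a_1\dots a_r}-j_{a_1}-\dots-j_{a_r}}\;}\tag{4.7}$$

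Here $\mathcal T$ and $L$ are given in (2.3), and $c_{\mathbf j}$ in (4.1). For unit-normalized operators, multiply by $(p_1p_2\prod_ak_a)^{1/2}$. The formula is symmetric under $1\leftrightarrow2$, which reverses the orderings and sends $j_a\to k_a-j_a$.

Three properties can be read off.

* **Pole truncation.** Poles occur only in channels that separate $\{1\}\cup A$ from $\{2\}\cup B$. Such a channel has at most $1+\min(K_A-2|A|,\,K_B-2|B|)$ poles, however large $p_1$ and $p_2$ are. A truncation of this kind was found for $\langle pp222\rangle$ in [4].
* **Two zeros.** The amplitude vanishes at $\delta_{12}=0$ and $\delta_{12}=-1$. The two zeros of the four-point MRV amplitudes [2] thus persist for all $n$.
* **Near-extremal vanishing.** The sum over $\mathbf j$ is empty if $p_2>p_1+K_{\mathcal A}-2(n-2)$. This is the range in which near-extremal couplings were conjectured to vanish in [21].

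### 4.4 The cases $L=0$ and $L=1$

For these two values, (2.8) contains no information. We use two assumptions that are standard in the bootstrap of higher-point correlators [4,6,22,23].

**(F)** A tree-level correlator is fixed by its single-particle exchanges, up to contact diagrams.

**(G)** The Mellin amplitude grows at most linearly. Its linear term is proportional to the flat-space graviton amplitude with polarizations $t_it_i$ orthogonal to all momenta.

We argue by induction on $m$. Formula (4.5) holds for $m=1$ and $L\geq1$, where it is the three-point function. It holds for $m=2$ by the comparison with [1] in Section 4.5. Now let $m\geq3$.

Appendix B shows that the true correlator and (4.5) have the same single-particle exchanges in every channel. By (F), their Mellin amplitudes differ by a polynomial.

The flat-space amplitude in (G) is quadratic in each polarization. Its $2m$ factors of $t_0$ can be contracted only with the four factors of $t_1$ and $t_2$, so it vanishes for $m\geq3$. The expression (4.7) scales at most as $\delta^{3-m}$. The polynomial is therefore a constant, and the two correlators differ by a multiple of

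$$\int_{AdS}u_1^{-p_1}u_2^{-p_2}\prod_au_a^{-k_a}.$$

Finally, bring all the $x_a$ to one point. The product $Z_{\mathcal A}$ becomes a half-BPS operator. Three-point functions of half-BPS operators are not renormalized [24], so the true correlator tends to its free value. Appendix C gives

$$G_{\rm free}=\sum_{|\mathbf j|=p_1-L}G_{\mathbf j},\qquad G_{\mathbf j}=\frac{\mathcal T}{N^m}\frac{(L+m-1)!}{L!\,(x_{12}^2)^L}\prod_a\frac1{(x_{1a}^2)^{j_a}(x_{2a}^2)^{k_a-j_a}} .\tag{4.8}$$

By the equality case of (3.10), the correlator defined by (4.5) has the same limit. The contact integral has a positive limit for $L=1$ and diverges for $L=0$. Its coefficient must therefore vanish, which completes the induction.

### 4.5 Comments on consistency

**Four points.** We use the formula of [1] in the form given in [25] and in eqs. (12)–(15) of [5]. At $t_3=t_4=t_0$ its superconformal prefactor becomes $t_{10}^2t_{20}^2x_{12}^4x_{34}^4$, and the amplitude reduces to

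$$\mathcal M=-\frac{\mathcal T}{N^2L!}\sum_{j_3+j_4=p_1-L}c_{\mathbf j}\,\frac{\delta_{12}(\delta_{12}+1)\,\delta_{34}(\delta_{34}+1)}{(\delta_{34}+1)(\delta_{13}-j_3)(\delta_{14}-j_4)} .$$

The constraints give $\delta_{34}=-(\delta_{13}-j_3)-(\delta_{14}-j_4)$. This expression therefore equals (4.7) at $m=2$ for all weights, including the normalization.

**Five points.** At $t_3=t_4=t_5$, only the structures $N^{\rm(I)}$ and $N^{\rm(II)}$ of [4] survive. Write the last numerator in their amplitude $\mathcal M^{N,\rm(II)}$ as

$$1+\delta_{12}-p\,(\delta_{1a_3}+\delta_{2a_4}+\delta_{a_3a_4}-\kappa).$$

For $\{a,b,c\}=\{3,4,5\}$ we have $\delta_{1c}+\delta_{2c}-\delta_{ab}=p-1-\delta_{12}$. With this identity, the seven coefficient amplitudes add up to

$$\sqrt2\,(p-2)\,\delta_{12}\big[(p-1)(\delta_{12}+1)+p(2-\kappa)\big]\sum_{a\neq b}\frac1{(\delta_{1a}-1)(\delta_{2b}-1)} .\tag{4.9}$$

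For $\kappa=2$ this is (4.6) at $m=3$, up to the overall normalization of the correlator.

The arXiv text of [4] that we used prints $\kappa=0$. This must be a misprint, because the Drukker-Plefka condition imposed in that paper requires $\kappa=2$. If $\mathcal M_{\mathbf n}$ is the coefficient of $\prod t_{il}^{n_{il}}$, the condition reads

$$\sum_{\mathbf n}\mathcal M_{\mathbf n}(\varrho+\mathbf n)\prod_{i<l}(\varrho_{il})_{n_{il}}=0\qquad\text{whenever }\sum_{l\neq i}\varrho_{il}=0 .$$

Take $p\geq6$ and $\sigma=(p-2)/3$, and evaluate it at $\varrho_{12}=-3\sigma$, $\varrho_{1a}=\varrho_{2a}=\sigma$, $\varrho_{ab}=-\sigma$. Structures with $n_{12}\geq p-1$ drop out. In units of $\sqrt2\,p\,\sigma^5(2-p)_{p-2}$, the $N$ structures contribute $18(4-\kappa)$, the $P^{\rm(II)}$ structures $-24$, and the $T^{\rm(III)}$ structures $-12$. The sum vanishes only for $\kappa=2$. Assigning the missing term to $N^{\rm(I)}$ instead changes neither this condition nor (4.9).

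**All multiplicities.** For $L\geq2$, the derivation in Section 4.1 made no use of (4.8). The agreement of the coincident limit with the free theory is thus an independent check for every $n$, and it tests the factor $(L+m-1)!$.

### 4.6 Comments on position space

Converting a Mellin amplitude to position space is ambiguous without contours, and this step was left open in [4,5]. For $n\geq7$, the Mellin amplitude is also non-unique because of Gram relations. Neither problem affects (4.5), which is already a position space formula.

Substitute $\beta=\alpha_1x_{12}^2$, $\beta_a=\alpha_ax_{2a}^2$ and $\gamma_a=\lambda_a\alpha_1\alpha_ax_{1a}^2$ in (3.9). This gives

$$G=\sum_{|\mathbf j|=p_1-L}G_{\mathbf j}\;\Big\langle\exp\Big[-\frac1\beta\sum_{a<b}\min\big(\gamma_a\beta_bU_{ab},\,\gamma_b\beta_aU_{ba}\big)\Big]\Big\rangle_{\mathbf j},\qquad U_{ab}=\frac{x_{12}^2x_{ab}^2}{x_{1a}^2x_{2b}^2}.\tag{4.10}$$

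The bracket averages each variable with the weight $v^{q-1}e^{-v}dv/\Gamma(q)$, where $q=L+2$ for $\beta$, $q=k_a-j_a$ for $\beta_a$, and $q=j_a$ for $\gamma_a$. At strong coupling, each Wick contraction in (4.8) is thus multiplied by a function of the cross ratios that lies between 0 and 1 in Euclidean signature.

Two further families of correlators follow. Merging any of the aligned points in (4.10) gives correlators with multi-particle operators. Applying (2.7) gives the correlators with arbitrary superdescendants at points 1 and 2, including the KK towers of currents and stress tensors.

## 5 Discussions and outlook

We have obtained the tree-level MRV correlators of $AdS_5\times S^5$ supergravity for all multiplicities and all KK weights. They are simple because the aligned operators superpose linearly in one harmonic function, and the dilaton couples linearly to that function. They provide an explicit R-symmetry component against which future computations of complete KK correlators at six and more points can be tested.

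A natural next case has three generic polarizations. These correlators are three-point functions on the background (3.5). The sixteen supercharges no longer remove all the odd coordinates, so a single scalar equation will not suffice.

We also expect an analogue in M-theory, where M2-brane and M5-brane solutions extended along $S^4$ and $S^7$ should play the role of (3.2). We have not worked this out. Finally, (2.7) holds at any coupling, so string corrections to the MRV correlators with $L\geq2$ are encoded in corrections to the dilaton two-point function.

## A Boundary conditions

We show that each spherical harmonic component of the right side of (4.2), for $A\neq\emptyset$, equals the bulk-to-bulk propagator integrated against its source. By Green's identity, it is enough to show that the surface terms vanish.

Consider one term, and write

$$\Delta=\Delta_{\mathbf j},\qquad w_1=p_1+2-|\mathbf j|,\qquad w_a=k_a-j_a,$$

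so that $\sum_iw_i=\Delta$. By (3.10), $I_{\mathbf j}$ is bounded by a constant times $\prod_iu_i^{-w_i}$. The same holds for its gradient, since $u_i\partial_{u_i}$ inserts $-\alpha_iu_i$ and $|\nabla\log u_i|=1$.

The polynomial $D^sY_{\tau,\nu}$ contains harmonics of degree $\tau+\nu-2q$ with $q\geq0$. Their propagators have dimension $\Delta'=\Delta-2q\geq4$. Put $y_1=0$. Then $Y_{\tau,\nu}$ has R-charge $\tau-\nu$, and $D^sY_{\tau,\nu}$ has R-charge $\tau-\nu+2s$. The degree of a harmonic is at least the absolute value of its charge, and $D$ preserves the degree. Hence

$$q\leq\tau<\sum_aw_a,\qquad q\leq\nu-s\leq w_1-2 .$$

It follows that $q<\Delta-w_i$ for every $i$.

Away from the insertion points, the surface term at small $z$ is of order $z^{\Delta+\Delta'-4}$ and vanishes. On a hemisphere of radius $r$ around $x_i$, it is of order

$$r^{\Delta'+\Delta-2w_i}=r^{2(\Delta-w_i-q)},$$

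which also vanishes as $r\to0$.

The same bound identifies the operators at points 1 and 2. A multi-trace admixture in either of them would add products of lower-point functions containing a factor $(x_{1a}^2)^{-k_a}$ or $(x_{2a}^2)^{-k_a}$. These are extremal OPE singularities, which are absent for single-particle operators. They are excluded by (3.10), because $1\leq j_a\leq k_a-1$.

## B Exchange of a supermultiplet

Let $m\geq3$ and $L\geq0$, and assume (4.5) at lower multiplicity as in Section 4.4.

Suppose first that one side of the channel contains only aligned operators $Z_A$, with $|A|\geq2$. By (2.6), $\langle\mathbb O_pZ_A\rangle$ is independent of $\rho$, $\bar\rho$ and $y$. It is therefore extremal and vanishes. Formula (4.7) has no poles in such channels either.

Now let the channel separate $\{1\}\cup A$ from $\{2\}\cup B$, and consider the exchange of $\mathbb O_p$. Let $\mathcal G_A,L_A$ refer to $\langle\mathcal O_{p_1}\mathcal O_pZ_A\rangle$, and $\mathcal G_B,L_B$ to $\langle\mathcal O_p\mathcal O_{p_2}Z_B\rangle$. Then

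$$L=L_A+L_B-p .$$

Extremal correlators vanish, so we may assume $L_A,L_B<p$. This implies $L_A,L_B\geq1$, and the induction hypothesis applies to both factors. By symmetry we may take $|A|\geq2$. If $\mathcal G_A\neq0$, then

$$d\equiv p-L_A=\sum_{a\in A}(k_a-j_a)\geq2 .$$

Let $\mathcal G_{pp}(x,x_\star)$ be the function (2.5) for the two-point function of $\mathcal O_p$. It is the two-point function of a scalar of dimension $p+2$. The function $\mathcal G_A(x_\star)$ transforms as such a scalar at the position $x_\star$ of the exchanged operator. It therefore has an OPE expansion

$$\mathcal G_A(x_\star)=\mathcal C_A(\partial_x)\,\mathcal G_{pp}(x,x_\star)\big|_{x=x_1}.$$

We will show that the whole supermultiplet contributes to $\mathcal G$ as this one scalar:

$$\mathcal G\big|_{\mathbb O_p}=\mathcal C_A(\partial_x)\,\mathcal G_B(x)\big|_{x=x_1}.\tag{B.1}$$

At four points, related reductions of a multiplet exchange to scalar exchanges appear in [2,26].

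Let $S$ and $\bar S$ be the two sets of four generators in (2.6) with $\delta\rho=(x-x_1)\eta$ and $\delta\bar\rho=\bar\eta(x-x_1)$. All eight anticommute, and they annihilate $\mathcal O_{p_1}(x_1)$ and every $Z_a$. In addition,

$$S\mathcal L_p=0,\qquad\bar S^4\mathcal O_q(x)=(x-x_1)^4\,\bar{\mathcal L}_q(x).$$

Consider the state

$$|\psi\rangle=\mathcal C_A(\partial_x)\,D^{d-2}\,\bar S^4\mathcal L_p(x,y)|0\rangle\big|_{x=x_1,\;y=y_1}.$$

It lies in the multiplet of $\mathbb O_p$ and is annihilated by $S$ and $\bar S$. To find its overlap with $\mathcal O_p(x_\star)$, move $\bar S^4$ onto that operator and use (2.8). The result is

$$x_{1\star}^4\,\mathcal G_A\,D^{d-2}E_{p-2}=x_{1\star}^4\,\mathcal G_A\,E_{L_A}.$$

This equals the overlap of $\mathcal O_{p_1}Z_A|0\rangle$ with $\mathcal O_p(x_\star)$. Both states are invariant under $S$ and $\bar S$, which can remove $\rho_\star$ and $\bar\rho_\star$. Their overlaps with the entire superfield therefore agree. Hence $|\psi\rangle$ is the projection of $\mathcal O_{p_1}Z_A|0\rangle$ onto the multiplet.

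In the same way, the overlap of $|\psi\rangle$ with $\mathcal O_{p_2}Z_B$ is

$$x_{12}^4\,(\mathcal C_A\mathcal G_B)\,D^{d-2}E_{L_B-2}=x_{12}^4\,(\mathcal C_A\mathcal G_B)\,E_L .$$

This proves (B.1), including for $L=0,1$.

It remains to show that the right side of (4.5) obeys the same rule. By (4.4) with $s=\max(0,m-2)$, that expression times $E_{L+m-2}$ is the tree-level correlator of the auxiliary field $\chi$, with a factor $1/N$ per vertex. In this channel $\chi$ exchanges scalars of dimension $p+2$ in $[0,p-2,0]$, whose two-point function is $\mathcal G_{pp}E_{p-2}$. Their OPE kernel is $\mathcal C_AD^{d-|A|}$, so the exchange contributes

$$(\mathcal C_A\mathcal G_B)\,D^{d-|A|}E_{L_B+|B|-2}=(\mathcal C_A\mathcal G_B)\,E_{L+m-2}.$$

This is again (B.1).

## C The free correlator

In the normalization (2.1), $\mathcal O_p=\frac1pN^{-p/2}\,\mathrm{tr}(t\cdot\phi)^p+\dots$, and each connected planar ribbon graph contributes $N^{-m}$. The $Z_a$ cannot contract with one another. A Wick contraction therefore has $L$ lines between points 1 and 2, $j_a$ lines between 1 and $a$, and $k_a-j_a$ lines between 2 and $a$.

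The multipoint orthogonality theorem of [13] states that a propagator structure vanishes if a single-particle operator joins two otherwise disconnected parts of it. This removes the connected structures with $j_a=0$ or $j_a=k_a$. For $m\geq2$, the remaining graphs stay connected when any one vertex or line is removed. Multi-trace admixtures and $U(1)$ subtractions are then suppressed by $1/N^2$, so it suffices to count planar single-trace graphs.

Place points 1 and 2 at the poles of a sphere. Every $Z_a$ is attached to both poles, so planarity forces its lines to each pole to form one bundle. A planar graph is then a cyclic arrangement of $L$ identical lines and $m$ distinct operators around the axis. There are $(L+m-1)!/L!$ such arrangements, which gives (4.8).
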